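\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\fall}[2]{(#1)_{#2}}

\title{A Short Proof of the Cycle-Counting Theorem\\ for Graphs with Bounded Circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H(n,L)$ be the $n$-vertex graph in which $\lfloor L/2\rfloor$ vertices are adjacent to all other vertices, and the rest span no edge if $L$ is even and one edge if $L$ is odd. Zhao and Wang proved that, for $L>q\ge4$ and large $n$, no $n$-vertex graph of circumference at most $L$ has more copies of $C_q$ than $H(n,L)$. This had been conjectured by Zhu, Gy\H{o}ri, He, Lv, Salia and Xiao. We give a short proof that covers every $q\ge4$, as well as the boundary case $L=q$ for even $q$. It uses no stability theorem, and the only results quoted are the Erd\H{o}s--Gallai path theorem and Menger's theorem.
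\end{abstract}

\section{Introduction}\label{sec:introduction}

Write $N(T,G)$ for the number of subgraphs of $G$ isomorphic to $T$. The generalized Tur\'an number $\ex(n,T,\cF)$, whose systematic study began with Alon and Shikhelman~\cite{AS}, is the largest value of $N(T,G)$ over the $n$-vertex graphs $G$ that contain no member of the family $\cF$. In this paper $T$ is a cycle and $\cF$ is $\cC_{\ge L+1}$, the family of cycles longer than $L$.

For $T=K_2$ the problem goes back to Erd\H{o}s and Gallai~\cite{EG}. Kopylov~\cite{Kopylov} solved its two-connected version. F\"uredi, Kostochka and Verstra\"ete~\cite{FKV} showed that nearly extremal two-connected graphs become star forests when a few vertices are removed. Luo~\cite{Luo} passed from edges to cliques.

Zhu, Gy\H{o}ri, He, Lv, Salia and Xiao~\cite{Zhu} proved a stability version of Dirac's theorem and applied it to $T=C_4$ and $T=C_5$. With $a=\lfloor L/2\rfloor$, their extremal graph is
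\[
H(n,L)=
\begin{cases}
K_a\vee\overline K_{n-a},&L=2a,\\
K_a\vee\bigl(K_2\cup\overline K_{n-a-2}\bigr),&L=2a+1.
\end{cases}
\]
They expected it to be extremal for longer cycles too.

\begin{conjecture}[\cite{Zhu}]\label{conj}
If $L>q\ge4$ and $n$ is large, then $\ex(n,C_q,\cC_{\ge L+1})=N(C_q,H(n,L))$.
\end{conjecture}

Zhao and Wang proved the conjecture, first for even $q$~\cite{ZWeven} and then in full~\cite{ZW}. They also obtained the case $L=q$ for even $q\ge6$. Their proof estimates the number of cycles through a vertex of small degree, peels off such vertices and small terminal blocks, and applies the stability theorem of~\cite{Zhu} to what is left. For even $q$, Liu and Wu~\cite{LW} found the asymptotic maximum when only the cycle $C_{2a+2}$ is forbidden. Han and Chen~\cite{HC} made that result exact, which gives another proof of Conjecture~\ref{conj} for even $q$ and odd $L$. For odd $q\ge7$, the only earlier proof we know is the one in~\cite{ZW}.

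We give a short proof of the whole theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $q\ge4$, and suppose that $L>q$, or that $L=q$ is even. Then, for all sufficiently large $n$,
\[
\ex\bigl(n,C_q,\cC_{\ge L+1}\bigr)=N\bigl(C_q,H(n,L)\bigr),
\]
and every extremal graph is a subgraph of $H(n,L)$.
\end{theorem}

\subsection{Proof sketch and organization}

Put $M=2a^2$. The proof asks whether the host graph contains $K_{a,M}$. If it does not, almost all vertices have at most $a-1$ neighbors of large degree, and a direct count shows that the number of $q$-cycles falls short of the target by a constant factor. If it does, and the graph is two-connected, then deleting the side of order $a$ leaves a star forest, and we compare the graph with $H(n,2a)$ directly. Averaging over blocks finishes the proof. This division removes the need for the fixed-endpoint estimates, the peeling process and the stability theorem used in~\cite{ZW}. The cases $q=4,5$ are proved here rather than quoted.

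Several ingredients come from earlier work, and we prove each in the form we need. From Zhao and Wang~\cite{ZW} we take the count by sources in a sparse orientation, the neighborhood types, the insertion of vertices, the statement of Lemma~\ref{lem:three}, and the splitting behind \eqref{eq:main-count} and Case~1 below. Case~4 sharpens their observation that a tuple cannot occur at two positions. The count for even cycles in Section~\ref{sec:even} is essentially that of Liu and Wu~\cite{LW} and Han and Chen~\cite{HC}. Han and Chen also find an $a$-set with many common neighbors and then compare gained and lost cycles. The new points are that excluding $K_{a,M}$ leaves enough room for a short count of odd cycles, and that a constant number of common neighbors is enough for the exact comparison.

Section~\ref{sec:prelim} treats the construction and one lemma on rooted paths. Section~\ref{sec:free} deals with graphs containing no $K_{a,M}$. Section~\ref{sec:contains} deals with the other graphs and completes the proof.

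\section{Preliminaries and notation}\label{sec:prelim}

Graphs are finite and have no loops or multiple edges. Lengths count edges, and $\fall xk=x(x-1)\cdots(x-k+1)$, with $\fall x0=1$. Fix $q$ and $L$ as in Theorem~\ref{thm:main}, and put
\[
a=\lfloor L/2\rfloor,\qquad s=\lfloor q/2\rfloor,\qquad M=2a^2,\qquad f(n)=N(C_q,H(n,L)).
\]
Then $a\ge s\ge2$, and $a\ge s+1$ when $q$ is odd. Asymptotic notation refers to $n\to\infty$, and all estimates depend only on $q$ and $L$.

\subsection{The extremal construction}

Deleting the clique $K_a$ from a cycle of $H(n,L)$ leaves at most $a$ paths. Each is a single vertex, except that one may be an edge when $L$ is odd. So $H(n,L)$ has circumference at most $L$, and only the upper bound in Theorem~\ref{thm:main} needs proof.

Call a $q$-cycle of $H(n,L)$ \emph{alternating} if it has exactly $s$ vertices outside the clique and no two of them are consecutive. For odd $q$, such a cycle has exactly one edge inside the clique.

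\begin{lemma}\label{lem:f}
We have $f(n)\ge\fall as\fall{n-a}s/(2s)$ for even $q$, and $f(n)\ge\fall a{s+1}\fall{n-a}s/2$ for odd $q$. The ratio $f(n)/(n-1)$ tends to infinity and is eventually strictly increasing.
\end{lemma}

\begin{proof}
The two bounds are the numbers of alternating cycles. All but $a+2$ vertices of $H(n,L)$ are interchangeable, so $f(n)$ is a fixed linear combination of the numbers $\binom{n-a-2}{j}$, $0\le j\le q$. Thus $f$ is a polynomial, and by the bounds it has degree at least two and a positive leading coefficient.
\end{proof}

\subsection{Rooted paths}

The Erd\H{o}s--Gallai path theorem~\cite{EG} states that a graph with $r$ vertices and more than $kr/2$ edges has a path of length $k+1$. The next lemma is a form of Lemmas~2.5 and~2.6 of~\cite{ZW}, which rest on a theorem about weighted paths. The unweighted theorem is enough.

\begin{lemma}\label{lem:three}
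Let $k\ge1$ be an integer, and let $x,x'$ be distinct vertices of an $n$-vertex graph. Let $\mathcal P$ be a family of more than $kn$ paths of length three from $x$ to $x'$. Then there is an $x$--$x'$ path of length $k+3$ or $k+4$, each of whose internal vertices is internal to a member of $\mathcal P$.
\end{lemma}

\begin{proof}
Pass to a minimal subfamily with more than $kr$ members, where $r$ is the number of vertices internal to its members. By minimality, each of these $r$ vertices lies on more than $k$ members. Let $R$ be the graph formed by the middle edges. Every edge of $R$ has one end adjacent to $x$ and the other adjacent to $x'$, and it lies on at most two members. Hence $e(R)>kr/2$, and a longest path $v_0\cdots v_\ell$ of $R$ has $\ell\ge k+1$. By symmetry, assume that $v_0$ is adjacent to $x$.

If $\ell\ge k+2$, then $v_{k+1}$ or $v_{k+2}$ is adjacent to $x'$, and we are done. Let $\ell=k+1$. If $v_0$ is also adjacent to $x'$, we are done because $v_{k+1}$ is adjacent to $x$ or $x'$. Otherwise every member through $v_0$ has the form $xv_0vx'$. There are at least $k+1$ such vertices $v$, and they all lie on the longest path. So $v_{k+1}$ is one of them.
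\end{proof}

\section{Graphs with no large complete bipartite subgraph}\label{sec:free}

This section proves the following estimate. We first give a reduction common to both parities of $q$, and then count even and odd cycles.

\begin{proposition}\label{prop:free}
Let $n$ be large, and let $G$ be an $n$-vertex graph with circumference at most $2a+1$ and no copy of $K_{a,M}$. Then $N(C_q,G)<f(n)$.
\end{proposition}

\subsection{A general reduction}

In any subgraph of $G$, an end of a longest path has degree at most $2a$, since otherwise it lies on a cycle of length at least $2a+2$. Remove such vertices one at a time, directing the remaining edges at each vertex away from it. This gives an acyclic orientation of $G$ with all outdegrees at most $2a$. In particular, $e(G)\le2an$.

Let $K$ be the set of vertices of degree at least $n/\sqrt{\log n}$, so that $|K|\le4a\sqrt{\log n}$. The \emph{type} of a vertex $y\notin K$ is its set $T(y)$ of neighbors in $K$. Let $Y$ consist of the vertices outside $K$ whose type is shared by at least $M$ vertices outside $K$. At most $|K|+M2^{|K|}=o(n)$ vertices lie outside $Y$. Since $G$ has no $K_{a,M}$,
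\begin{equation}\label{eq:type}
|T(y)|\le a-1\qquad\text{for every }y\in Y.
\end{equation}
Two vertices are \emph{linked} if they lie together in $T(y)$ for some $y\in Y$. Linked vertices have at least $M$ common neighbors outside $K$.

\begin{lemma}\label{lem:insert}
Let $1\le t\le a$, let $y_1,\ldots,y_t\in Y$, and let $x_i,x_{i+1}\in T(y_i)$ for $1\le i\le t$. Suppose that $\{x_1,\ldots,x_{t+1}\}\subseteq W\subseteq T(y_1)\cup\cdots\cup T(y_t)$.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item If $x_1,\ldots,x_{t+1}$ are distinct, and $Z$ is a set of at most $2a$ vertices outside $W$, then $G-Z$ has an $x_1$--$x_{t+1}$ path of length $2|W|-2$.
\item If $t\ge2$, the vertices $x_1,\ldots,x_t$ are distinct, and $x_{t+1}=x_1$, then $G$ has a cycle of length $2|W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert each remaining vertex of $W$ into the list $x_1,\ldots,x_{t+1}$, between $x_i$ and $x_{i+1}$ for some $i$ such that $T(y_i)$ contains it. Consecutive vertices of the new list are linked. Since $|W|+2a\le a(a-1)+2a\le M$, we can join them greedily through distinct common neighbors outside $K$, avoiding $Z$ in case~(i).
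\end{proof}

Call a $q$-cycle \emph{typical} if its vertices can be listed in cyclic order as
\[
x_1y_1x_2y_2\cdots x_sy_s\quad(q\text{ even})\qquad\text{or}\qquad x_1y_1x_2y_2\cdots x_sy_sz\quad(q\text{ odd}),
\]
with every $x_i\in K$ and every $y_i\in Y$.

\begin{lemma}\label{lem:typical}
All but $o(n^s)$ of the $q$-cycles of $G$ are typical.
\end{lemma}

\begin{proof}
A vertex of a cycle is a \emph{source} if both of its cycle edges leave it, and a \emph{sink} if both enter it. The orientation is acyclic, so every vertex of the cycle is reached from a source along a directed subpath. As the outdegrees are bounded, only $O(1)$ $q$-cycles have a given set of sources. No two sources are consecutive, so there are at most $s$ of them. Hence only $o(n^s)$ cycles have fewer than $s$ sources or a source outside $Y$.

Any other $q$-cycle has $s$ sources and $s$ sinks, which alternate. It can therefore be listed as above with sources $y_i\in Y$ and sinks $x_i$, and with $y_s\to z\to x_1$ when $q$ is odd. To count those with $x_i\notin K$, first choose the $s-1$ sources other than $y_i$. The vertex $x_i$ is reached from $y_{i-1}$ (where $y_0=y_s$) in at most two steps, so it has $O(1)$ choices. Its neighbor $y_i$ then has $o(n)$ choices. This gives $o(n^s)$ cycles.
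\end{proof}

\subsection{The even-cycle case}\label{sec:even}

\begin{proof}[Proof of Proposition~\ref{prop:free} for $q=2s$]
A typical cycle has $2s$ listings $x_1y_1\cdots x_sy_s$. Fix a tuple $(y_1,\ldots,y_s)$ that occurs in some listing. By Lemma~\ref{lem:insert}(ii), the union of its types has at most $a$ elements. By \eqref{eq:type} there are at most $a-1$ choices for $x_1$, and then at most $\fall{a-1}{s-1}$ for $(x_2,\ldots,x_s)$. The product is an integer smaller than $\fall as$. Hence $2s\,N(C_q,G)\le(\fall as-1+o(1))n^s$, and Lemma~\ref{lem:f} applies.
\end{proof}

\subsection{The odd-cycle case}

\begin{proof}[Proof of Proposition~\ref{prop:free} for $q=2s+1$]
A \emph{code} is a listing
\[
x_1y_1\cdots x_{s-1}y_{s-1}x_swz
\]
of a $q$-cycle in which every $x_i\in K$, every $y_i\in Y$, and either $w\in Y$ and $z\in K$, or $w,z\notin K$. A typical cycle $x_1y_1\cdots x_sy_sz$ has a code in each direction. One is the given listing. The other runs backwards, starting at $z$ if $z\in K$ and at $x_s$ if $z\notin K$. We show that
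\begin{equation}\label{eq:goal}
\text{each }(y_1,\ldots,y_{s-1})\in Y^{s-1}\text{ occurs in at most }\bigl(\fall a{s+1}-\tfrac12\bigr)n\text{ codes.}
\end{equation}
Then $2N(C_q,G)\le(\fall a{s+1}-\frac12+o(1))n^s$, and Lemma~\ref{lem:f} applies.

Fix $(y_1,\ldots,y_{s-1})$, and put $T_i=T(y_i)$, $U=T_1\cup\cdots\cup T_{s-1}$ and $b=|U|$. Call a tuple $(x_1,\ldots,x_s)$ of distinct vertices \emph{admissible} if $x_i,x_{i+1}\in T_i$ for all $i<s$. Let $\tau$ be the number of admissible tuples. We may assume that $\tau>0$, so $b\ge s$ and $\tau\le\fall bs$.

Suppose that $b\le a$, and fix an admissible tuple. At most $(b-s)n$ of its codes have $z\in U$. At most $(2(a-b)+1)n$ have $z\notin U$. Indeed, $w\notin U$ in every code, so otherwise Lemma~\ref{lem:three} gives an $x_s$--$x_1$ path of length $2(a-b)+4$ or $2(a-b)+5$ with no internal vertex in $U$. This path has at most $2a$ internal vertices. Lemma~\ref{lem:insert}(i), with $W=U$, closes it into a cycle of length at least $2a+2$, which is impossible. Thus, for $b\le a$, the number of codes is at most
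\begin{equation}\label{eq:main-count}
\tau\bigl((b-s)+2(a-b)+1\bigr)n.
\end{equation}
The coefficient of $n$ is an integer, so \eqref{eq:goal} holds whenever it is smaller than $\fall a{s+1}$.

\medskip
\noindent\emph{Case 1: $b\le a-1$ and $(s,b)\ne(2,a-1)$.}
Here $2(a-b)+1<(s+1)(a-b)$, so the coefficient is smaller than
\[
\fall b{s+1}+(s+1)(a-b)\fall bs.
\]
This counts the $(s+1)$-tuples of distinct elements of an $a$-set with at most one entry outside a fixed $b$-subset. It is therefore at most $\fall a{s+1}$.

\medskip
\noindent\emph{Case 2: $s=2$ and $b=a-1$.}
All $\fall{a-1}2$ ordered pairs in $U=T_1$ are admissible. Each has at most $an$ codes, for a total of at most $\fall a3n$, so it is enough to save $n/2$ on one pair. By \eqref{eq:type}, a pair has at most $(a-2)n$ codes with $z\in K$, because then $x_2$ and $z$ both lie in $T(w)$. So we are done unless every two vertices of $U$ are joined by more than $3n/2$ paths of length three with no internal vertex in $K$.

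Suppose that they are. A vertex outside $K$ lies on only $o(n)$ of these paths, so more than $n$ of them avoid any $4a$ given vertices outside $K$. Order $U$ cyclically and apply Lemma~\ref{lem:three}, with $k=1$, to one consecutive pair after another. This joins the pairs by internally disjoint paths of length four or five with no internal vertex in $K$. The resulting cycle has length at least $4(a-1)\ge2a+2$, a contradiction.

\medskip
\noindent\emph{Case 3: $b=a$.}
By \eqref{eq:type} we can choose $u_i\in U\setminus T_i$ for each $i<s$. Put $u_s=u_{s-1}$. An admissible tuple has $x_i\ne u_i$ for all $i\le s$. Take a uniformly random $s$-tuple of distinct vertices of $U$. Each event $x_i=u_i$ has probability $1/a$, any two of them hold together with probability at most $1/(a(a-1))$, and the last two are disjoint. By the Bonferroni inequality,
\[
1-\frac{\tau}{\fall as}>\frac sa-\frac{\binom s2}{a(a-1)}=\frac{s(2a-s-1)}{2a(a-1)}\ge\frac{s}{2(a-1)}\ge\frac1{a-s+1}.
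\]
The last two steps use $a\ge s+1$ and $(s-2)(a-s-1)\ge0$, respectively. Hence the coefficient in \eqref{eq:main-count} satisfies $\tau(a-s+1)<\fall as(a-s)=\fall a{s+1}$.

\medskip
\noindent\emph{Case 4: $b\ge a+1$.}
Consider any code. Lemma~\ref{lem:insert}(i), with $W=U\setminus\{z\}$ and $Z=\{w,z\}$, closes the path $x_swzx_1$ into a cycle of length $2|W|+1$. So $|W|\le a$, which forces $z\in U$ and $b=a+1$. In particular $w\in Y$, and consecutive entries of $(x_1,\ldots,x_s,z)$ are linked. The vertices $z$ and $x_1$ are not linked, for otherwise Lemma~\ref{lem:insert}(ii) with $W=U$ gives a cycle of length $2a+2$.

It follows that at most one of the $2(s+1)$ rotations and reflections of a tuple can occur as $(x_1,\ldots,x_s,z)$. Indeed, the only cyclically consecutive pair that is not linked must be $\{z,x_1\}$, and $x_1$ is the only vertex of that pair in $T_1$. The number of tuples that occur is therefore at most
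\[
\frac{\fall{a+1}{s+1}}{2(s+1)}=\frac12\Bigl(\frac1{a-s}+\frac1{s+1}\Bigr)\fall a{s+1}\le\frac23\fall a{s+1}.
\]
Each has at most $n$ choices for $w$, and \eqref{eq:goal} follows.
\end{proof}

\section{Graphs with a large complete bipartite subgraph}\label{sec:contains}

We now treat the other side of the division, first for two-connected graphs.

\begin{proposition}\label{prop:contains}
Let $n$ be large, and let $G$ be a two-connected $n$-vertex graph with circumference at most $L$ that contains $K_{a,M}$. Then $G\subseteq H(n,L)$ or $N(C_q,G)<f(n)$.
\end{proposition}

Fix an $a$-set $A$ whose set $B$ of common neighbors has order at least $M$. An \emph{$\ell$-ear} is a path of length $\ell\ge2$ that meets $A$ exactly in its two ends.

\begin{lemma}\label{lem:ears}
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item Every ear has length at most $L-2a+2\le3$.
\item Every edge of $G-A$ is the middle edge of a $3$-ear.
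\item If two $3$-ears have no common internal vertex, then $a\ge3$ and they have the same ends.
\end{enumerate}
\end{lemma}

\begin{proof}
An ear contains at most $2a$ vertices of $B$, since the last of them is adjacent to the first vertex of the ear and there is no cycle of length at least $2a+2$. So an $\ell$-ear can be closed, through the rest of $A$ and $a-1$ unused vertices of $B$, into a cycle of length $\ell+2a-2$. This proves~(i). By Menger's theorem, the two ends of an edge of $G-A$ are joined to $A$ by disjoint paths, so (ii) follows from~(i). If (iii) fails, order $A$ cyclically so that the two ears fill two different gaps, and fill the other $a-2$ gaps with unused vertices of $B$. This gives a cycle of length $2a+2$, a contradiction.
\end{proof}

Assume from now on that $G\not\subseteq H(n,L)$. By (i) and~(ii), $L$ is odd and $G-A$ has at least two edges. Let $H_0$ be the copy of $H(n,2a)$ on $V(G)$ with clique $A$. Call a $2$-ear of $H_0$ \emph{missing} if it is not in $G$. Let $m$ be the number of missing $2$-ears, and let $p\ge1$ be the number of $3$-ears of $G$.

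\begin{lemma}\label{lem:stars}
The graph $G-A$ is a star forest, and $m\ge ap/2$.
\end{lemma}

\begin{proof}
The two ends of a path of length at least two in $G-A$ have neighbors in $A$, by Lemma~\ref{lem:ears}(ii). By Lemma~\ref{lem:ears}(i), they have only one such neighbor, the same for both. If $G-A$ contained a triangle or a path of length three, all its vertices would thus have the same single neighbor in $A$, contrary to Lemma~\ref{lem:ears}(ii). So $G-A$ is a star forest.

We compare $m$ and $p$ star by star. In a star with at least two edges, each leaf has exactly one neighbor in $A$. It lies on at most $a-1$ of the $3$-ears and is the middle vertex of $\binom a2=\frac a2(a-1)$ missing $2$-ears.

Now let a component be a single edge $wz$. Another component also has an edge, so Lemma~\ref{lem:ears}(iii) shows that $a\ge3$ and that all $3$-ears through $wz$ have the same two ends. Hence there are at most two of them, and $w$ and $z$ have no other neighbors in $A$. Together $w$ and $z$ are the middle vertices of at least $2\binom a2-2\ge a$ missing $2$-ears. Summing over the components gives $m\ge ap/2$.
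\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contains}]
Call a $q$-cycle \emph{gained} if it lies in $G$ but not in $H_0$, and \emph{lost} if it lies in $H_0$ but not in $G$. Since $N(C_q,H_0)\le f(n)$, it is enough to show that more cycles are lost than gained.

A gained cycle uses an edge of the star forest $G-A$. If it meets $A$ in at most one vertex, then $q=4$ and the cycle is $uwzw'$, where $u\in A$ and $w,w'$ are leaves of a star with center $z$. Otherwise it consists of a $3$-ear and a path of length $q-3$ made of ears and edges inside $A$.

Let $q\ge5$, and fix the $3$-ear. As $G$ has $O(n)$ ears, only $O(n^{s-2})$ of these paths contain at most $s-2$ ears. A path with more ears has length at least $2s-2$. This is possible only if $q$ is odd and the path consists of $s-1$ ears of length two, and there are at most $\fall{a-2}{s-2}n^{s-1}$ such paths. On the other side, a missing $2$-ear lies on $\fall{a-2}{s-2}\fall{n-a-1}{s-1}$ alternating cycles of $H_0$ if $q$ is even, and on $s\fall{a-2}{s-1}\fall{n-a-1}{s-1}$ of them if $q$ is odd. An alternating cycle contains $s$ ears.

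For even $q\ge6$, therefore, $O(pn^{s-2})$ cycles are gained and $\Omega(mn^{s-1})$ are lost, and $m\ge p$. For odd $q$,
\[
\#\text{gained}\le\bigl(\fall{a-2}{s-2}+o(1)\bigr)pn^{s-1},
\qquad
\#\text{lost}\ge\bigl(\fall{a-2}{s-1}-o(1)\bigr)mn^{s-1}.
\]
Here $a\ge s+1\ge3$, so $\fall{a-2}{s-1}\ge\fall{a-2}{s-2}\ge1$ and $m\ge3p/2$. In both cases more cycles are lost.

Finally, let $q=4$. A gained cycle $uwzw'$ is determined by $\{w,w'\}$. Match it with a lost cycle $uwu'w'$, where $u'\in A\setminus\{u\}$; this cycle contains two missing ears. There are at most $p$ other gained cycles, one for each $3$-ear. A missing $2$-ear and a vertex of $B$ form a lost cycle with exactly one missing ear, and there are $m|B|>p$ of these.
\end{proof}

\subsection{Blocks and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:free} and~\ref{prop:contains}, there is $n_1\ge3$ such that every two-connected graph of order $t\ge n_1$ and circumference at most $L$ is a subgraph of $H(t,L)$ or has fewer than $f(t)$ copies of $C_q$. By Lemma~\ref{lem:f}, we may assume that $f(t)/(t-1)$ is strictly increasing for $t\ge n_1$. Let $n\ge n_1$ be so large that $\lambda=f(n)/(n-1)$ exceeds $n_1^q$.

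It remains to consider an $n$-vertex graph $G$ of circumference at most $L$ that is not two-connected. A block of $G$ of order $t\ge2$ has $t<n$. It contains at most $f(t)$ copies of $C_q$ if $t\ge n_1$, and at most $n_1^q$ otherwise. In both cases it contains fewer than $\lambda(t-1)$. Each cycle lies in one block, and the numbers $t-1$ sum to at most $n-1$ over the blocks. Hence $N(C_q,G)<\lambda(n-1)=f(n)$.
\end{proof}

\end{document}
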